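\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tridiag}{tridiag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title[Degeneracy of the two-photon AQRM]{Spectral degeneracy of the two-photon asymmetric quantum Rabi model -- \\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
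Two energy levels of equal parity of the two-photon asymmetric quantum Rabi model can cross only for integer bias. Reyes-Bustos and Wakayama showed that these crossings are given exactly by the zeros of constraint polynomials, and that each consists of two Juddian solutions.

In this paper we give a short, self-contained proof of their theorem by linear algebra. After one change of basis, the two constraint polynomials of a crossing are leading minors of the same tridiagonal matrix. Their divisibility and the positivity of the quotient are read off from this matrix, and no monodromy or spectral determinant is needed.

As a complement, we construct the hidden symmetry operator and prove the conjectured relation between its square and the quotient of the constraint polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum Rabi model couples a two-level system to one mode of light \cite{B2011}. Its energy curves cross at special values of the parameters, where the eigenfunctions are of an elementary form, called Juddian \cite{K1985}. A bias term generally removes the crossings, but they return for a discrete set of values of the bias \cite{LB2015}. Kimoto, Reyes-Bustos and Wakayama \cite{KRW} proved this from a divisibility relation between the \emph{constraint polynomials}, whose zeros give the Juddian solutions.

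Our subject is the \emph{two-photon asymmetric quantum Rabi model} (2pAQRM), with Hamiltonian
\[
  H_\e = a^\dag a+\tfrac12+g\bigl(a^2+(a^\dag)^2\bigr)\sigma_z+\Delta\sigma_x+\tau\e\sigma_z,
  \qquad \tau=\sqrt{1-4g^2},
\]
on $L^2(\R)\otimes\C^2$. Here $[a,a^\dag]=1$, $\sigma_x$ and $\sigma_z$ are Pauli matrices, $0<g<\frac12$, $\Delta>0$ and $\e\in\R$. The Hamiltonian preserves even and odd functions. An eigenvalue with two independent eigenfunctions of the same parity is called a \emph{shared-parity} degeneracy.

Xie and Chen \cite{XC2021} observed such degeneracies for integer $\e$, and Reyes-Bustos and Wakayama \cite{RBW} characterized them as follows. They occur only if $|\e|=\ell$ is an integer. In that case the degenerate eigenvalues of parity $(-1)^\rho$, $\rho\in\{0,1\}$, are the numbers
\[
  \lambda=\tau\bigl(2N+\rho+\tfrac12+\ell\bigr),\qquad N\in\Z_{\ge0},
\]
for which the constraint polynomial $P_N^{(N,\rho,\ell)}(x,y)$ vanishes at $(4g^2,\Delta^2)$. Each of them has two Juddian eigenfunctions. The algebraic part of the theorem is the relation
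\[
  P_{N+\ell}^{(N+\ell,\rho,-\ell)}(x,y)=A_N^{(\ell,\rho)}(x,y)\,P_N^{(N,\rho,\ell)}(x,y),
\]
where the \emph{inter-constraint polynomial} $A_N^{(\ell,\rho)}$ is positive for $x,y>0$.

The proof in \cite{RBW} has four parts. Divisibility is obtained by conjugating with an explicit matrix of Pochhammer symbols, which yields a tridiagonal matrix with rational entries and a correction of rank one. Positivity is obtained by evaluating the quotient on both axes and following its roots. The independence of the two solutions comes from the monodromy of a Heun equation, as developed in \cite{RBW2023}. Finally, other degeneracies are excluded by appeal to spectral determinants and to earlier work on the eigenvalues in $\tau\Z$. We know of no other proof. The later papers \cite{KD,LLL} concern the hidden symmetry operator.

In this paper we derive the whole theorem from one tridiagonal operator $T$. The constraint polynomial is the characteristic polynomial of $T$ on the polynomials in $w$ of degree less than $N$. In the basis $(w-1)^n(1-xw)^{N-1-n}$, the resulting determinant has entries symmetric in $N$ and $N+\e$. This gives divisibility, and shows that the quotient even has non-negative integer coefficients. The two Juddian solutions are independent because they carry different Gaussian factors. Conversely, a two-dimensional eigenspace always contains a solution whose expansion terminates.

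The squeezed basis and its three-term recurrence are standard \cite{EB2002,XC2021,RBW}, and so is the realization of the model by first order differential operators (see \cite{N2024}). Splitting a determinant at a vanishing off-diagonal entry is the device of \cite{KRW,RBW}. The main new point is the choice of basis.

After the definitions of Section~\ref{sec:def}, the proof occupies Sections~\ref{sec:eig}, \ref{sec:sym} and~\ref{sec:char}, and ends with Theorem~\ref{thm:main}. In Section~\ref{sec:jacobi} we recover the particular determinant given in \cite{RBW} for the quotient. In Section~\ref{sec:hidden}, which is not needed for the main theorem, we apply the same basis to the hidden symmetry and prove Conjecture~9.1 of \cite{RBW}. Crossings between levels of opposite parity are not studied here.

\section{Definitions and notation}
\label{sec:def}

In this section we write the model as a pair of coupled oscillators and recall the constraint polynomials. Throughout, $\rho\in\{0,1\}$ and
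\[
  x=4g^2,\qquad y=\Delta^2,\qquad \nu=\rho+\tfrac12,\qquad \kappa=\frac{1+2g}{\tau}=\frac{\tau}{1-2g}>1 .
\]
For both values of $\rho$ we have
\begin{equation}\label{eq:rho}
  (2n+\rho)(2n+\rho-1)=4n(n+\nu-1).
\end{equation}
We write $(c)_n=c(c+1)\cdots(c+n-1)$. The matrix $\tridiag(a_i;b_i,c_i)_{1\le i\le k}$ has diagonal entries $a_i$, entries $b_i$ at $(i,i+1)$ and entries $c_i$ at $(i+1,i)$. Its leading minors satisfy $D_i=a_iD_{i-1}-b_{i-1}c_{i-1}D_{i-2}$, so they depend only on the $a_i$ and the products $b_ic_i$.

\subsection{The model as a pair of oscillators}

With $a=(\xi+\partial_\xi)/\sqrt2$, the Hamiltonian is
\[
  H_\e=\begin{bmatrix}\tau(h_++\e)&\Delta\\ \Delta&\tau(h_--\e)\end{bmatrix},
  \qquad h_\pm=\tfrac12\bigl(\kappa^{\pm1}\xi^2-\kappa^{\mp1}\partial_\xi^2\bigr).
\]
The harmonic oscillators $h_\pm$ are self-adjoint on their usual common domain, and $H_\e$ is self-adjoint on two copies of it. The Fourier transform $U=e^{\pi i a^\dag a/2}$ exchanges $h_+$ and $h_-$, and $U^2$ is the parity operator. Hence $\cP=U\sigma_x$ preserves parity and satisfies
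\begin{equation}\label{eq:flip}
  \cP H_\e=H_{-\e}\cP .
\end{equation}

For $\lambda\in\R$, let $\cE_\rho(\lambda)$ be the subspace of $\ker(H_\e-\lambda)$ of parity $(-1)^\rho$. We define real numbers $z,N,M$ by
\begin{equation}\label{eq:NM}
  z=\lambda/\tau=2N+\nu+\e=2M+\nu-\e .
\end{equation}
Thus $\e=M-N$ and $z=N+M+\nu$. Changing the sign of $\e$ exchanges $N$ and $M$.

\subsection{Juddian solutions and constraint polynomials}

\begin{dfn}
An eigenfunction of $H_\e$ is a \emph{Juddian solution of type $\pm$} if both of its components are polynomials in $\xi$ multiplied by $\exp(-\kappa^{\pm1}\xi^2/2)$.
\end{dfn}

Equivalently, the components are finite sums of eigenfunctions of $h_\pm$. These are the polynomial solutions of the systems (A) and (B) of \cite[\S3.1]{RBW}. The operator $\cP$ exchanges the two types.

\begin{dfn}
The polynomials $P_k=P_k^{(N,\rho,\e)}(x,y)$ are given by $P_{-1}=0$, $P_0=1$ and
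\begin{equation}\label{eq:P}
\begin{aligned}
  P_k={}&\bigl(y+4xk(2N+\e+\nu-k)-4k(k+\e)\bigr)P_{k-1}\\
        &-16xk(k-1)(N-k+1)(N-k+\nu)P_{k-2}.
\end{aligned}
\end{equation}
For $N\in\Z_{\ge0}$, the \emph{constraint polynomial} is $P_N^{(N,\rho,\e)}(x,y)$.
\end{dfn}

By \eqref{eq:rho}, this agrees with \cite[Definition~4.1]{RBW}.

\section{Eigenvalue problem of the 2pAQRM in a squeezed basis}
\label{sec:eig}

In this section we reduce the eigenvalue problem to a tridiagonal operator and obtain the necessary condition for a degeneracy. Put
\[
  X=\tfrac12(h_+-z+\e),\qquad Y=\tfrac{\tau^2}{2}(h_--z-\e),\qquad T=4XY .
\]
For $\psi={}^t(u,v)$, the equation $H_\e\psi=\lambda\psi$ is equivalent to
\begin{equation}\label{eq:eig}
  u=-\frac{2}{\tau\Delta}Yv,\qquad Tv=yv .
\end{equation}
In particular, an eigenfunction is determined by its second component.

Let $b=(\kappa^{1/2}\xi+\kappa^{-1/2}\partial_\xi)/\sqrt2$. Then $[b,b^\dag]=1$ and
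\[
  h_+=b^\dag b+\tfrac12,\qquad \tau^2h_-=(1+x)h_+-2g\bigl(b^2+(b^\dag)^2\bigr).
\]
The Hermite functions
\[
  e_n=\frac{(b^\dag)^{2n+\rho}\,e^{-\kappa\xi^2/2}}{(4g)^n(\nu)_n}\qquad(n\ge0)
\]
form an orthogonal basis of the functions of parity $(-1)^\rho$. By \eqref{eq:rho} they satisfy
\begin{equation}\label{eq:ladder}
  h_+e_n=(2n+\nu)e_n,\qquad gb^2e_n=ne_{n-1},\qquad g(b^\dag)^2e_n=x(n+\nu)e_{n+1}.
\end{equation}
Therefore, with $\eta_n=n-M+x(n+M+\nu)$,
\begin{equation}\label{eq:XY}
  Xe_n=(n-N)e_n,\qquad Ye_n=\eta_ne_n-ne_{n-1}-x(n+\nu)e_{n+1}.
\end{equation}

\begin{prop}\label{prop:judd}
Let $N\in\Z_{\ge0}$. Then $T$ preserves the span $V_N$ of $e_0,\dots,e_{N-1}$, and
\[
  \det\bigl(y-T|_{V_N}\bigr)=P_N^{(N,\rho,\e)}(x,y).
\]
If this number is zero, then $\cE_\rho(\lambda)$ contains a Juddian solution of type $+$.
\end{prop}

\begin{proof}
By \eqref{eq:XY}, $YV_N\subset V_{N+1}$ and $XV_{N+1}\subset V_N$. In the basis $e_{N-k}$, $1\le k\le N$, the matrix of $y-T$ is tridiagonal with diagonal entries $y+4k\eta_{N-k}$. The product of its entries at $(k-1,k)$ and $(k,k-1)$ is $16xk(k-1)(N-k+1)(N-k+\nu)$. Its leading minors thus satisfy \eqref{eq:P}. The last assertion follows from \eqref{eq:eig}.
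\end{proof}

\begin{prop}\label{prop:nec}
If $\dim\cE_\rho(\lambda)\ge2$, then $N\in\Z_{\ge0}$ and $P_N^{(N,\rho,\e)}(x,y)=0$.
\end{prop}

\begin{proof}
Let $v=\sum_{n\ge0}v_ne_n$ be the second component of an element of $\cE_\rho(\lambda)$. Since $X$ and $Y$ are symmetric, taking inner products with $e_n$ shows that they act on such expansions term by term. With $v_{-1}=0$, the equation $Tv=yv$ becomes
\begin{equation}\label{eq:rec}
  yv_n=4(n-N)\bigl(\eta_nv_n-(n+1)v_{n+1}-x(n-1+\nu)v_{n-1}\bigr)\qquad(n\ge0).
\end{equation}
For $n\ne N$, it follows that $v_{n-1}=v_n=0$ implies $v_{n+1}=0$.

By hypothesis, any one linear condition is satisfied by some $v\neq0$. First impose $v_0=0$. If $N\notin\Z_{\ge0}$, all coefficients would vanish, so $N\in\Z_{\ge0}$. Now impose $v_{N+1}=0$ instead. Equation \eqref{eq:rec} for $n=N$ gives $v_N=0$, and hence $v_n=0$ for all $n\ge N$. Thus $v$ is an eigenvector of $T|_{V_N}$ with eigenvalue $y$, and Proposition~\ref{prop:judd} applies.
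\end{proof}

\section{Divisibility and positivity via a symmetric determinant}
\label{sec:div}

In this section we compute the determinant of Proposition~\ref{prop:judd} in a second basis.

\subsection{A determinant expression symmetric in $N$ and $M$}
\label{sec:sym}

Identify $e_n$ with the monomial $w^n$, and put $p=w-1$ and $q=1-xw$. Since $q+xp=1-x$, the formulas \eqref{eq:XY} say that
\[
  X=w\partial_w-N,\qquad Y=pq\,\partial_w-x\nu p-M(q+xp).
\]
Consider the functions $f_n=p^nq^{N-1-n}$. On the interval $1<w<1/x$ they are defined for all real $n$ and $N$. From $pf_n=qf_{n+1}$, $wp'=p+1$ and $wq'=q-1$ we obtain
\[
  Yf_n=(n-M)\,qf_n-x(z-n-1)\,qf_{n+1},\qquad X(qf_n)=nf_{n-1}+(n-N)f_n .
\]
Consequently
\begin{equation}\label{eq:Tf}
  -Tf_n=4n(M-n)f_{n-1}+(r_n+c_{n+1})f_n+4x(z-n-1)(n+1-N)f_{n+1},
\end{equation}
where
\[
  r_n=4(n-N)(M-n),\qquad c_n=4xn(N+M+\nu-n).
\]
Both $r_n$ and $c_n$ are symmetric in $N$ and $M$.

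\begin{prop}\label{prop:sym}
Let $\mathbf G_k=\tridiag(y+r_{n-1}+c_n;\,r_n,\,c_n)_{1\le n\le k}$. For $N\in\Z_{\ge0}$ and $M\in\R$, we have
\[
  P_N^{(N,\rho,M-N)}(x,y)=\det\mathbf G_N
\]
as polynomials in $x$ and $y$.
\end{prop}

\begin{proof}
It suffices to take $0<x<1$ and $y>0$. Then $p$ and $q$ are linearly independent, so $f_0,\dots,f_{N-1}$ is a basis of $V_N$, the polynomials of degree less than $N$. By \eqref{eq:Tf}, $y-T$ is tridiagonal in this basis and has the same diagonal as $\mathbf G_N$. The two entries linking $f_{n-1}$ and $f_n$ have product $4n(M-n)\cdot4x(z-n)(n-N)=r_nc_n$.
\end{proof}

\begin{thm}\label{thm:div}
Let $N,\ell\in\Z_{\ge0}$, and put $m_i=4i(\ell-i)$ and $d_i=(N+i)(N+\ell+\nu-i)$. Then
\[
  P_{N+\ell}^{(N+\ell,\rho,-\ell)}(x,y)=A_N^{(\ell,\rho)}(x,y)\,P_N^{(N,\rho,\ell)}(x,y),
\]
where
\begin{equation}\label{eq:A}
  A_N^{(\ell,\rho)}(x,y)=\det\tridiag\bigl(y+m_{i-1}+4xd_i;\ m_i,\ 4xd_i\bigr)_{1\le i\le\ell}.
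\end{equation}
This polynomial is monic of degree $\ell$ in $y$ and has non-negative integer coefficients. In particular, it is positive for all $x,y>0$.
\end{thm}

\begin{proof}
Let $M=N+\ell$. By Proposition~\ref{prop:sym} and the symmetry in $N$ and $M$, the two constraint polynomials are $\det\mathbf G_N$ and $\det\mathbf G_M$. Since $r_N=0$, the matrix $\mathbf G_M$ is block triangular with first block $\mathbf G_N$. The second block is the matrix in \eqref{eq:A}, because $r_{N+i}=m_i$ and $c_{N+i}=4xd_i$.

Let $A_i$ be the leading minors of this block, and put $B_i=A_i-4xd_iA_{i-1}$. The recurrence for the minors becomes
\[
  A_0=1,\qquad B_1=y,\qquad A_i=B_i+4xd_iA_{i-1},\qquad B_{i+1}=yA_i+m_iB_i .
\]
As $m_i$ and $4d_i$ are non-negative integers for $1\le i\le\ell$, so are the coefficients of $A_\ell$.
\end{proof}

\begin{ex}
For $N=\ell=2$ and $\rho=0$ we have $4d_1=42$, $4d_2=40$ and $m_1=4$. Hence
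\[
  A_2^{(2,0)}=(y+42x)(y+4+40x)-168x=y^2+82xy+1680x^2+4y,
\]
in agreement with \cite[\S4.1]{RBW}.
\end{ex}

\subsection{Comparison with the known determinant expression}
\label{sec:jacobi}

Theorem~5.3 of \cite{RBW} gives a different determinant for the quotient. We do not need it, but for completeness we show that it is \eqref{eq:A} written in a basis of Jacobi polynomials.

We use the following classical facts \cite[\S\S4.2, 4.5]{Sz}, which extend to all $\alpha+\beta\notin\Z$ because they are rational in the parameters. Let $\pi_n$ be the multiple of the Jacobi polynomial $P_n^{(\alpha,\beta)}(1-2t)$ that is monic in $1-2t$. It is an eigenfunction of
\[
  \cD_0=t(1-t)\partial_t^2+\bigl(\alpha+1-(\alpha+\beta+2)t\bigr)\partial_t
\]
with eigenvalue $-n(n+\alpha+\beta+1)$, and these eigenvalues are distinct. With $\sigma=2n+\alpha+\beta$,
\begin{equation}\label{eq:jac}
  (1-2t)\pi_n=\pi_{n+1}+\frac{\beta^2-\alpha^2}{\sigma(\sigma+2)}\pi_n
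  +\frac{4n(n+\alpha)(n+\beta)(n+\alpha+\beta)}{\sigma^2(\sigma^2-1)}\pi_{n-1}.
\end{equation}

\begin{prop}
Let $\mu_i=\ell+\nu-2i$. Then
\[
  A_N^{(\ell,\rho)}(x,y)=(N+1)_\ell(N+\nu)_\ell\det\bigl((4x-2)\mathbf I_\ell+y\Diag(d_i^{-1})+\mathbf V\bigr),
\]
where
\[
  \mathbf V=\tridiag\left(\frac{1-4\ell^2}{2(\mu_i^2-1)};\ \frac{(\rho-2i)(\rho-2i-1)}{\mu_i(\mu_i-1)},\
  \frac{(2\ell-2i+\rho)(2\ell-2i+\rho-1)}{(\mu_i-1)(\mu_i-2)}\right)_{1\le i\le\ell}.
\]
\end{prop}

\begin{proof}
Take $\alpha=-\ell$, $\beta=\nu-1$ and $\cD=\cD_0+(N+\ell)(N+\nu)$. The monomials $u_i=t^{\ell-i}$ satisfy
\[
  4\cD u_i=4d_iu_i-m_iu_{i+1},\qquad (x-t)u_i=xu_i-u_{i-1}.
\]
Since $m_0=0$, the operator $\cD$ acts on $\C[t]/(t^\ell)$, and $\pi_\ell$ is a multiple of $t^\ell$. In the basis $u_1,\dots,u_\ell$ of this quotient, the determinant of $y+\cD\circ4(x-t)$ is \eqref{eq:A}.

In the basis $\pi_{\ell-i}$, $1\le i\le\ell$, we have $\cD=\Diag(d_i)$, while $4(x-t)=4x-2+2(1-2t)$. Apply \eqref{eq:jac} with $n=\ell-i$, so that $\sigma=\mu_i-1$. By \eqref{eq:rho} and $\beta^2=\frac14$, multiplication by $2(1-2t)$ has the same diagonal and the same off-diagonal products as $\mathbf V$. It remains to factor out $\prod_i d_i=(N+1)_\ell(N+\nu)_\ell$.
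\end{proof}

\section{Characterization of the shared-parity degeneracies}
\label{sec:char}

In this section we complete the proof of the main theorem. The bound on the multiplicity \cite[Theorem~3.3]{RBW} follows from the classical Wronskian argument.

\begin{lem}\label{lem:mult}
For every $\lambda$ we have $\dim\ker(H_\e-\lambda)\le2$.
\end{lem}

\begin{proof}
The eigenvalue equation has the form $\mathbf K\psi''=\mathbf Q(\xi)\psi$, with $\mathbf K=\Diag(\kappa^{-1},\kappa)$ and $\mathbf Q$ a symmetric polynomial matrix. For two eigenfunctions $\psi,\chi$, the function ${}^t\psi\mathbf K\chi'-{}^t\psi'\mathbf K\chi$ is therefore constant. It is integrable, because functions in the domain of $h_\pm$ have derivatives in $L^2(\R)$, so it is zero. The initial data $(\psi(0),\psi'(0))$, which determine $\psi$, thus form an isotropic subspace for a symplectic form on $\C^4$.
\end{proof}

\begin{thm}\label{thm:main}
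Let $0<g<\frac12$, $\Delta>0$, $\e,\lambda\in\R$ and $\rho\in\{0,1\}$, and define $N,M$ by \eqref{eq:NM}. The following are equivalent:
\begin{enumerate}
\item $\dim\cE_\rho(\lambda)\ge2$,
\item $N,M\in\Z_{\ge0}$ and $P_N^{(N,\rho,\e)}(4g^2,\Delta^2)=0$,
\item $N,M\in\Z_{\ge0}$ and $P_M^{(M,\rho,-\e)}(4g^2,\Delta^2)=0$.
\end{enumerate}
When they hold, $\e=M-N$ is an integer, and $\ker(H_\e-\lambda)$ has a basis of two Juddian solutions of parity $(-1)^\rho$, one of each type.
\end{thm}

\begin{proof}
By \eqref{eq:flip}, condition (1) is unchanged when $\e$ is replaced by $-\e$. Proposition~\ref{prop:nec}, applied to $H_\e$ and to $H_{-\e}$, shows that (1) implies (2) and (3). Conditions (2) and (3) are equivalent by Theorem~\ref{thm:div}, applied to $\min(N,M)$ and $\ell=|\e|$.

Suppose that (2) and (3) hold. By Proposition~\ref{prop:judd}, both $H_\e$ and $H_{-\e}$ have a Juddian solution of type $+$ with eigenvalue $\lambda$ and parity $(-1)^\rho$. Applying $\cP$ to the second gives a Juddian solution of type $-$ for $H_\e$. Solutions of different types are not proportional, since $\exp((\kappa-\kappa^{-1})\xi^2/2)$ is not a rational function. This proves (1), and the two solutions span the eigenspace by Lemma~\ref{lem:mult}.
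\end{proof}

For $\e=\ell\in\Z_{\ge0}$, condition (2) says that $\lambda=\tau(2N+\rho+\frac12+\ell)$ with $N\in\Z_{\ge0}$ and $P_N^{(N,\rho,\ell)}(4g^2,\Delta^2)=0$. The theorem therefore contains Theorems~7.3 and~7.5 of \cite{RBW}, together with the absence of shared-parity degeneracies for $\e\notin\Z$.

\begin{rem}
The conditions can be met for all $N\ge1$, $\ell\ge0$ and $\rho$. By \eqref{eq:P}, the polynomial $P_N^{(N,\rho,\ell)}(0,y)=\prod_{k=1}^N(y-4k(k+\ell))$ has $N$ simple positive roots, and these persist for small $x>0$.
\end{rem}

\section{Remarks on the hidden symmetry and its relation to degeneracy}
\label{sec:hidden}

For $\e=\ell\in\Z_{\ge0}$ there is an operator commuting with $H_\ell$, called the hidden symmetry. It was found for small $\ell$ in \cite{XC2022}, treated in general in \cite[Proposition~8.1]{RBW}, and written as an operator continuant by Kollar and Dutta \cite{KD}. Conjecture~9.1 of \cite{RBW} relates its square to
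\[
  A^{(\ell)}(z):=A_n^{(\ell,0)}(x,y),\qquad n=\tfrac12\bigl(z-\ell-\tfrac12\bigr),
\]
where \eqref{eq:A} is used for a real lower index. This is a polynomial in $z$ with leading term $x^\ell z^{2\ell}$. The one-photon analogue of the conjecture was proved by Li et al.\ \cite{LLL}, while the two-photon case is listed as open in \cite{KD}. In this section we deduce it from \eqref{eq:Tf}.

All operators act on Schwartz functions, and $*$ denotes the formal adjoint. The eigenfunctions of $H_\ell$ are complete, since its resolvent is compact. They are Schwartz functions, since $h_+^k$ and $h_-^k$ have the same domain for every $k$. Hence an identity between operators that have formal adjoints may be checked on eigenfunctions.

\subsection{Construction of the symmetry operator}

We use the following operator, whose adjoint was introduced in \cite{KD} together with its commutation relations:
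\[
  W=\tfrac12h_+-gb^2=\tfrac\tau2\bigl(a^\dag a+\tfrac12\bigr)-\tfrac g2\bigl(a^2-(a^\dag)^2\bigr).
\]
The second expression shows that conjugation by $U$ exchanges $W$ and $W^*$. Put $S_\pm=\frac12h_\pm-W$. Then $S_+=gb^2$ and $S_-=US_+^*U^{-1}$, so that
\[
  S_\pm W=(W\pm1)S_\pm .
\]
Let $s=W-z/2$. Displaying the dependence on the bias, we have
\[
  X_\e=s+\tfrac\e2+S_+,\qquad Y_\e=\tau^2\bigl(s-\tfrac\e2+S_-\bigr).
\]
The products $\phi_j=2^\ell(s-\frac\ell2+j)_\ell$, for $j=0,1$, satisfy $(s+\frac\ell2)\phi_0=(s-\frac\ell2)\phi_1$, $S_+\phi_0=\phi_1S_+$ and $S_-\phi_1=\phi_0S_-$. Therefore
\begin{equation}\label{eq:int}
  X_\ell\phi_0=\phi_1X_{-\ell},\qquad Y_\ell\phi_1=\phi_0Y_{-\ell}.
\end{equation}
Put $\Psi(z)=\Diag(\phi_0,\phi_1)\cP$ and $\widetilde\Psi(z)=\Diag(\phi_1,\phi_0)\cP$. By \eqref{eq:flip} and \eqref{eq:int},
\begin{equation}\label{eq:Psi}
  (H_\ell-\tau z)\Psi(z)=\widetilde\Psi(z)(H_\ell-\tau z).
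\end{equation}

\begin{dfn}
Writing $\Psi(z)=\sum_{j=0}^\ell\Psi_jz^j$, we set $J_\ell=\sum_{j=0}^\ell\Psi_j\,(H_\ell/\tau)^j$.
\end{dfn}

\subsection{The square of the symmetry operator}

The next lemma follows the usual pattern for Darboux--Crum transformations (see \cite{T} for Heun operators).

\begin{lem}\label{lem:square}
Let $\e=-\ell$ and $z\in\R$, so that $N=M+\ell$ and $T=4X_{-\ell}Y_{-\ell}$. Then $\phi_0^*\phi_1=A_M^{(\ell,\rho)}(x,T)$ as differential operators in $\xi$.
\end{lem}

\begin{proof}
Both sides are polynomial in $z$, so we may assume $N\notin\Z$. By \eqref{eq:int} and its adjoint, $\phi_1T=4X_\ell Y_\ell\phi_1$ and $T\phi_0^*=4\phi_0^*X_\ell Y_\ell$. Thus $\Theta=\phi_0^*\phi_1$ commutes with $T$. In the variable $w$, \eqref{eq:ladder} gives
\[
  s-\tfrac\ell2=p\,\partial_w-N,\qquad s^*-\tfrac\ell2=w\partial_w-N-xw(w\partial_w+\nu).
\]
By \eqref{eq:XY}, the polynomial $T^k1$ has the nonzero leading term $(-4x)^k(\nu)_k(1-N)_kw^k$, so these polynomials form a basis of $\C[w]$. The polynomial $\Theta1$ has the same leading term as $T^\ell1$. Hence $\Theta1=F(T)1$ with $F$ monic of degree $\ell$, and $\Theta-F(T)$ annihilates every $T^k1$. A differential operator with infinitely many independent analytic solutions is zero. So $\Theta=F(T)$, both in the variable $w$ and in the variable $\xi$.

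The $\ell$ functions $f_M,f_{M+1},\dots,f_{N-1}$ form a basis of the span of $p^M,\dots,p^{N-1}$. This space is annihilated by $\phi_1$, hence by $F(T)$. By \eqref{eq:Tf} it is invariant under $T$. The characteristic polynomial of $T$ on it is $A_M^{(\ell,\rho)}(x,\cdot)$, because $r_{M+i}=4i(\ell-i)$ and $c_{M+i}=4x(M+i)(M+\ell+\nu-i)$. The vector $f_{N-1}$ is cyclic, since $n(M-n)\ne0$ for $n=M+1,\dots,N-1$. Therefore $A_M^{(\ell,\rho)}(x,\cdot)$ divides $F$, and both are monic of degree $\ell$.
\end{proof}

\begin{thm}
We have $J_\ell=UQ_\ell$, where $Q_\ell\in\mathrm{Mat}_2(\C[a,a^\dag])$ has total degree $2\ell$, and
\[
  [H_\ell,J_\ell]=0,\qquad J_\ell^*=U^2J_\ell,\qquad J_\ell^2=U^2A^{(\ell)}(H_\ell/\tau).
\]
\end{thm}

\begin{proof}
Let $H_\ell\psi=\tau z\psi$. Then $J_\ell\psi=\Psi(z)\psi$, which lies in the same eigenspace by \eqref{eq:Psi}. This gives the commutation.

Let $\chi$ be another element of this eigenspace. Differentiating \eqref{eq:Psi} in $z$ gives $\langle\Psi(z)\psi,\chi\rangle=\langle\widetilde\Psi(z)\psi,\chi\rangle$. Since $\widetilde\Psi(z)^*=U^2\Psi(z)$, we get $\langle J_\ell\psi,\chi\rangle=\langle\psi,U^2J_\ell\chi\rangle$. For $\chi$ in a different eigenspace both sides vanish. Hence $J_\ell^*=U^2J_\ell$.

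Next, $\cP\psi={}^t(u,v)$ and
\[
  \cP J_\ell^2\psi=\cP\,\Psi(z)^2\psi=U^2\,{}^t\bigl(\phi_1^*\phi_0u,\ \phi_0^*\phi_1v\bigr)
\]
both lie in $\ker(H_{-\ell}-\tau z)$. As $Tv=yv$, Lemma~\ref{lem:square} with $\rho=0$ gives $\phi_0^*\phi_1v=A^{(\ell)}(z)v$. An eigenfunction is determined by its second component, so $J_\ell^2\psi=A^{(\ell)}(z)U^2\psi$.

Finally, $Q_\ell=U^{-1}J_\ell$ is polynomial of degree at most $2\ell$ by construction. Equality holds because $A^{(\ell)}(H_\ell/\tau)$ has degree $4\ell$.
\end{proof}

A symmetry operator of this form and degree is unique up to a constant \cite[\S8.1]{RBW}, so the last identity is Conjecture~9.1 of that paper. The second identity says that $J_\ell$ is symmetric on even functions and $iJ_\ell$ is symmetric on odd functions. The factor $i$ is already needed for $J_0=\cP$.

\begin{ex}
For $\ell=1$ we find $J_1=(2W-H_0/\tau)\cP$ and $J_1^2=U^2\bigl(4g^2H_1^2/\tau^2+\Delta^2-g^2\bigr)$. Here $Q_1$ is $g/\tau$ times the matrix in \cite[Example~8.1]{RBW}.
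\end{ex}

\end{document}
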